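# The sharp mass threshold and the long-time behaviour of the multi-species Keller–Segel system in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the parabolic–elliptic Keller–Segel system for $n$ mutually attracting species in $\mathbb R^2$, with arbitrary nonnegative $L^1$ data. We prove that the solution is global if and only if no subfamily of species has supercritical mass. In particular, one supercritical subfamily forces every solution to blow up, even when the total second moment increases. We identify the self-similar limit of every global solution. For subcritical masses and finite second moments we obtain the optimal rate of convergence. We also answer, in the negative, a question of Karmakar and Wolansky on self-similar solutions with drifts at critical mass.

## 1. Introduction

Let $I=\{1,\dots,n\}$, let $d_i>0$, and let $A=(a_{ij})$ be a symmetric matrix with $a_{ij}\ge0$. We study

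$$
\partial_t\rho_i=d_i\,\nabla\!\cdot(\nabla\rho_i-\rho_i\nabla U_i),\qquad 
\nabla U_i=-\frac1{2\pi}\sum_{j\in I}a_{ij}\,\frac{x}{|x|^2}*\rho_j
\tag{1}
$$

in $\mathbb R^2$, with data $0\le\rho_i^0\in L^1$ of mass $\beta_i>0$. "Solution" means the maximal mild solution (Section 2), and $T\in(0,\infty]$ is its lifespan. For $J\subseteq I$ put

$$
\Lambda_J=\Lambda_J(\beta)=8\pi\sum_{i\in J}\beta_i-\sum_{i,j\in J}a_{ij}\beta_i\beta_j,\qquad \Lambda_\emptyset=0 .
$$

These polynomials come from Liouville systems and the logarithmic Hardy–Littlewood–Sobolev inequality for systems [CSW, SW].

### Previous results

For one species with $a_{11}=1$, the solution is global exactly when $\beta\le8\pi$. This was proved in [BDP, BCM] under moment and entropy assumptions, and by Wei [We] for all $L^1$ data. For $\beta<8\pi$, solutions converge to a self-similar profile [BDP, N2, HY]. Optimal rates were obtained by spectral methods for sufficiently localized data [CD, EM].

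The problem of finding the threshold for several species goes back to Wolansky [Wo]. To my knowledge, the best results for (1) are the following. They all concern data with finite second moment.

* **Global existence.** It holds for finite-entropy data if $\Lambda_J>0$ for all $J\ne\emptyset$. See [EVC] for two species with one chemical, and [KW2] for general $n$ with $d_i=1$; see also [HT]. It also holds if $d_i=1$, all $a_{ii}>0$, and $\beta$ is *critical*, meaning that $\Lambda_I=0$ and $\Lambda_J>0$ for $\emptyset\neq J\subsetneq I$ [KW3].
* **Blow-up.** If $\Lambda_I<0$, blow-up follows from the virial identity [CEV, HT]. If $\Lambda_I\ge0$ but $\Lambda_J<0$ for a proper subset $J$, blow-up was known for *radial* solutions of the two-species model [CEV]. This is the region labelled "blow-up for radial initial data" in [EVC, Figure 1]. For general $n$, He and Tadmor [HT, §3.1] suggest that one might be able to construct blow-up solutions in this regime.
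* **Long-time behaviour.** In a subcritical range, [HT] proves decay in $L^2$. At critical mass, [KW3] proves aggregation to a Dirac mass. Self-similar profiles were constructed for all subcritical masses in [KW1], which does not address their uniqueness or whether they attract solutions.

### New results

Let

$$
\Lambda_*=\min_{J\subseteq I}\Lambda_J\le 0,\qquad V_0=\sum_i d_i^{-1}\int|x|^2\rho_i^0\in(0,\infty].
$$

Since $\Lambda_{J\cup L}+\Lambda_{J\cap L}\le\Lambda_J+\Lambda_L$, a union of minimizing sets is minimizing. Let $J_*$ be the largest minimizing set. We call $\beta$ *subcritical* if $J_*=\emptyset$, that is, if $\Lambda_J>0$ for every $J\neq\emptyset$.

**Theorem 1 (sharp threshold).** *For arbitrary nonnegative $L^1$ data,*

$$
T=\infty\quad\Longleftrightarrow\quad \Lambda_J(\beta)\ge0\ \text{ for every }J\subseteq I .
$$

*If $V_0<\infty$, then*

$$
\sum_{j\in J_*}d_j^{-1}\int|x|^2\rho_j(x,t)\,dx\le V_0+\frac{\Lambda_*}{2\pi}\,t\qquad(0<t<T).
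\tag{2}
$$

*In particular, $T\le 2\pi V_0/|\Lambda_*|$ when $\Lambda_*<0$.*

As an example, take the model of [CEV, EVC]:

$$
\partial_tn_i=d_i\Delta n_i-\chi_i\nabla\cdot(n_i\nabla c),\qquad -\Delta c=n_1+n_2,
$$

with masses $\theta_i$. It becomes (1) with $k_i=\chi_i/d_i$, $\rho_i=n_i/k_i$ and $a_{ij}=k_ik_j$. Its solution is therefore global if and only if

$$
k_1\theta_1\le8\pi,\qquad k_2\theta_2\le 8\pi,\qquad(\theta_1+\theta_2)^2\le8\pi(\theta_1/k_1+\theta_2/k_2).
$$

For $k=(1,4)$ and $\theta=(3\pi/2,5\pi/2)$ we have $\Lambda_I>0$, and yet every solution blows up.

Write $\rho_i^t(y)=t\rho_i(\sqrt t\,y,t)$. In Lemma 4 we construct radial measures $Q_i$ of mass $\beta_i$, depending only on $A$, $d$ and $\beta$. For $j\in J_*$, $Q_j=\beta_j\delta_0$. For $i\notin J_*$, $Q_i$ is a positive decreasing density, and $Q_i(y)\sim c_i|y|^{-b_i/2\pi}$ as $y\to0$, where $b_i=\sum_{j\in J_*}a_{ij}\beta_j$.

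**Theorem 2 (limit of every global solution).** *Assume $\Lambda_J\geq0$ for all $J$.*

*(a) For arbitrary nonnegative $L^1$ data, as $t\to\infty$,*

$$
\rho_j^t\rightharpoonup\beta_j\delta_0\ \text{ narrowly for } j\in J_*,\qquad \rho_i^t\to Q_i\ \text{ in }L^1\text{ for } i\notin J_* .
$$

*(b) If $\beta$ is subcritical, then $\|\rho_i^t\|_p\le\|Q_i\|_p$ for all $t>0$ and $1\le p\le\infty$. If moreover $V_0<\infty$, then for all $t>0$*

$$
\sum_i\frac{\|\rho_i^t-Q_i\|_1^2}{2\beta_i}\le\sum_i\int\rho_i^t\ln\frac{\rho_i^t}{Q_i}\le\frac{C_\beta V_0}{4t},
\qquad C_\beta=1+\max_i d_i\sum_ja_{ij}Q_j(0).
\tag{3}
$$

The power of $t$ in (3) is optimal. Indeed, for $x_0\ne0$, the rescalings of the solution $(t+1)^{-1}Q((x-x_0)/\sqrt{t+1})$ are at $L^1$ distance of order $t^{-1/2}$ from $Q$.

Finally, consider the Liouville system of [KW1]:

$$
\rho_i=c_i\exp\Big(\sum_ja_{ij}u_j-\tfrac12|x-v_i|^2\Big),\qquad u_j=-\frac1{2\pi}\ln|\cdot|*\rho_j,\qquad\int\rho_i=\beta_i .
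\tag{4}
$$

Here the $c_i$ are normalizing constants, and we assume $\int\rho_i(\ln_+\rho_i+\ln(1+|x|))<\infty$. This system describes self-similar solutions with $d_i=1$ when species $i$ has an additional drift $v_i/\sqrt{2t}$.

For critical $\beta$, [KW1] proves nonexistence if all $v_i$ coincide and $A$ is invertible and irreducible. It proves existence if $n=2$ and $|v_1-v_2|$ is large. It asks whether a solution exists as soon as the $v_i$ are not all equal [KW1, Remark 1].

**Theorem 3.** *(a) Let all $v_i=0$. Then (4) has a solution if and only if $\beta$ is subcritical, and the solution is unique.*

*(b) Let $n\ge2$, let $A$ be irreducible, and let $\Lambda_I\le0$. If (4) has a solution, then*

$$
\sum_i\beta_i|v_i-\bar v|^2\ge\frac{\lambda}{6\pi},\qquad \bar v=\frac{\sum\beta_iv_i}{\sum\beta_i},
$$

*where*

$$
\lambda=\min\Big\{\sum_{i<j}\frac{a_{ij}\beta_i^2\beta_j^2}{\beta_i+\beta_j}(z_i-z_j)^2:\ z\in\mathbb R^n,\ \sum\beta_iz_i=0,\ \sum\beta_iz_i^2=1\Big\}>0 .
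$$

*For $n=2$ the condition reads $|v_1-v_2|^2\ge a_{12}(\beta_1+\beta_2)/6\pi$.*

If $\beta$ is critical then $A$ is irreducible, since otherwise $\Lambda_I=\Lambda_J+\Lambda_{I\setminus J}>0$ for some $J$. So the answer to the question is negative for every $n\geq2$ and every critical $\beta$. The optimal constant in (b) is not determined here.

### Method

The second moment of a subfamily satisfies no closed equation, because the other species can pull the subfamily apart. We instead bound from below how fast the *other* species spread. They spread at least as fast as they would if the whole subfamily $J_*$ were a fixed point mass. Subtracting this from the virial identity of the full system gives (2).

Concentration comparison for chemotaxis is due to Díaz, Nagai and Rakotoson [DNR]; see also [N1, CD]. Combining it with a second-moment identity is an idea of Gallagher, Gallay and Lions [GGL]; see also [N2]. The new ingredient is the partly singular comparison profile $Q$, which exists for every $\beta$. When $\Lambda_*<0$, it spreads faster than the virial identity allows.

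## 2. Local theory

A mild solution solves the Duhamel form of (1) in $C([0,T);L^1)\cap C((0,T);L^{4/3})$, with $t^{1/4}\|\rho(t)\|_{4/3}\to0$ as $t\to0$. We use the following standard facts.

* There is a unique maximal mild solution, and it conserves each mass.
* For $t>0$ we have $\rho_i>0$, and $\rho_i\in C^1((0,T);W^{k,1}\cap W^{k,\infty})$ for every $k$.
* If $T<\infty$, then $\limsup_{t\to T}\|\rho(t)\|_\infty=\infty$.

See [N1, We] for $n=1$. The proofs apply to (1) unchanged. They use heat kernel bounds, the linear maximum principle for each component, and the estimates

$$
\big\|\tfrac{x}{|x|^2}*g\big\|_4\le C\|g\|_{4/3},\qquad \big\|\tfrac{x}{|x|^2}*g\big\|_\infty\le C\|g\|_1^{1/2}\|g\|_\infty^{1/2}.
$$

## 3. The comparison profile

Let $K=I\setminus J_*$, and let $B_r$ be the open disc of radius $r$ centred at $0$.

**Lemma 4.** *For every $\beta\in(0,\infty)^n$ there are smooth functions $N_i$ on $(0,\infty)$ satisfying*

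$$
4\pi zN_i''+N_i'\Big(\sum_{j\in I}a_{ij}N_j+\frac z{d_i}\Big)=0,
\tag{5}
$$

*with the following properties.*

* *For $j\in J_*$, $N_j\equiv\beta_j$.*
* *For $i\in K$, $N_i'>0>N_i''$, $N_i(0+)=0$ and $N_i(\infty)=\beta_i$.*
* *The radial measures $Q_i$ defined by $Q_i(B_r)=N_i(\pi r^2)$ satisfy*

$$
\sum_i d_i^{-1}\int|y|^2\,dQ_i=\frac{\Lambda_I-\Lambda_*}{2\pi}.
\tag{6}
$$

*If $\beta$ is subcritical, the densities $Q_i(y)=N_i'(\pi|y|^2)$ are bounded.*

*Proof.* We may assume $K\neq\emptyset$. With $b_i=\sum_{j\in J_*}a_{ij}\beta_j$, define

$$
q(\gamma)=\sum_{i\in K}(8\pi-2b_i)\gamma_i-\sum_{i,j\in K}a_{ij}\gamma_i\gamma_j\qquad\text{on }\prod_{i\in K}[0,\beta_i].
$$

At the vertex corresponding to a nonempty set $L\subseteq K$, $q$ equals $\Lambda_{J_*\cup L}-\Lambda_*$. This is positive by the maximality of $J_*$. Hence, for some $\kappa\in(0,1)$,

$$
q(\gamma)\ge8\pi\kappa\sum_{i\in K}\gamma_i
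\tag{7}
$$

at every vertex. Since $q$ is concave in each variable separately, (7) holds on the whole box. In particular $b_i\le4\pi(1-\kappa)$.

Consider families $P=(P_i)_{i\in K}$ of nondecreasing functions on $(0,\infty)$ with $0\le P_i\le\beta_i$ and $P_i(z)=O(z^\kappa)$ as $z\to0$. Set

$$
w_i(z)=z^{-b_i/4\pi}\exp\Big(-\frac z{4\pi d_i}-\sum_{j\in K}a_{ij}\int_0^z\frac{P_j(\sigma)}{4\pi\sigma}\,d\sigma\Big),\qquad
(\Phi P)_i(z)=\beta_i\frac{\int_0^zw_i}{\int_0^\infty w_i}.
$$

The map $\Phi$ preserves this class. It also preserves order. Indeed, if $P\le\tilde P$, then $(\Phi\tilde P)_i'/(\Phi P)_i'$ is nonincreasing. So $(\Phi\tilde P)_i-(\Phi P)_i$ is first nondecreasing and then nonincreasing. It vanishes at $0$ and at $\infty$, so it is nonnegative. Consequently the iterates $P^0=0$, $P^{k+1}=\Phi P^k$ increase with $k$.

Let $P=P^{k+1}$ and $p=\sum_{i\in K}P_i$. Since $P\ge P^k$,

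$$
4\pi zP_i''+P_i'\Big(b_i+\sum_{j\in K}a_{ij}P_j+\frac z{d_i}\Big)\ge0 .
$$

Integrate over $(0,z)$ and sum over $i\in K$. By the symmetry of $A$, and since $zP_i'\to0$ as $z\to0$,

$$
\tfrac12q(P(z))\le4\pi zp'(z)+\sum_{i\in K}d_i^{-1}\int_0^z\sigma P_i'(\sigma)\,d\sigma .
\tag{8}
$$

With (7), this gives $\kappa p\le zp'+czp$, where $c=1/(4\pi\min_i d_i)$. So $z^{-\kappa}e^{cz}p(z)$ is nondecreasing. Therefore $p(z)\le e^c z^\kappa\sum_i\beta_i$ for $z\le1$, uniformly in $k$.

The increasing limit $N=\lim P^k$ thus belongs to the class, and $N=\Phi N$ by dominated convergence. This gives (5), the smoothness, the signs of the derivatives and the limits. It also gives $N_i'(z)\sim \mathrm{const}\cdot z^{-b_i/4\pi}$ at $0$, and exponential decay of $N_i'$ at infinity. If $J_*=\emptyset$, then $b_i=0$ and $N_i'$ is bounded.

For $P=N$, (8) is an equality. Letting $z\to\infty$,

$$
\sum_{i\in K}d_i^{-1}\int_0^\infty\sigma N_i'\,d\sigma=\tfrac12(\Lambda_I-\Lambda_*).
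$$

Since $\int|y|^2dQ_i=\pi^{-1}\int_0^\infty\sigma N_i'\,d\sigma$, this is (6). ∎

## 4. Comparison of concentrations

For a solution of (1), let

$$
M_i(s,t)=\sup_{|E|=s}\int_E\rho_i(x,t)\,dx=\int_0^s\rho_i^*(\sigma,t)\,d\sigma,\qquad M_i(\infty,t)=\beta_i,
$$

where $*$ denotes the decreasing rearrangement. These functions are continuous in $(s,t)$.

**Lemma 5.** *Let $s_0>0$ and $0<t_0<T$. Let $\psi$ be smooth near $(s_0,t_0)$, with $\psi_{ss}<0$. Suppose $M_i\le\psi$ at all nearby points with $t\le t_0$, with equality at $(s_0,t_0)$. Then, at that point, $0<\psi_s\le\|\rho_i(t_0)\|_\infty$ and*

$$
\psi_t\le d_i\Big(4\pi s_0\psi_{ss}+\psi_s\sum_ja_{ij}M_j\Big).
$$

*Proof.* Let $f=\rho_i(t_0)$. It is smooth, positive and tends to $0$ at infinity, so $f^*$ is continuous and positive. Hence $\psi_s(s_0,t_0)=f^*(s_0)=:h_0$, which proves the first claim.

Since $\psi_{ss}<0$, the function $M_i(\cdot,t_0)$ lies strictly below its tangent at $s_0$ at all nearby $s\ne s_0$. So $f^*>h_0$ on $(0,s_0)$ and $f^*<h_0$ on $(s_0,\infty)$. Thus $E=\{f>h_0\}$ has measure $s_0$, and $\{f=h_0\}$ is a null set.

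Put $X(h)=-\int_{\{f>h\}}\Delta f$. This function is continuous at $h_0$. If $h>0$ is a regular value of $f$, the divergence theorem gives $X(h)=\int_{\{f=h\}}|\nabla f|$ and, at time $t_0$,

$$
\int_{\{f>h\}}\partial_t\rho_i=d_i\Big(-X(h)+h\sum_ja_{ij}\int_{\{f>h\}}\rho_j\Big).
$$

By Sard's theorem and continuity, the last identity also holds at $h=h_0$.

For $t\le t_0$ near $t_0$ we have $\int_E\rho_i(t)\le\psi(s_0,t)$, with equality at $t_0$. Therefore

$$
\psi_t\le\int_E\partial_t\rho_i\le d_i\Big(-X(h_0)+\psi_s\sum_ja_{ij}M_j(s_0,t_0)\Big).
$$

It remains to show that $-X(h_0)\le4\pi s_0\psi_{ss}$.

Let $s>s_0$ and $h=f^*(s)<h_0$. The set $G=\{h<f\le h_0\}$ has measure at most $s-s_0$. By the isoperimetric inequality, the coarea formula and Cauchy–Schwarz,

$$
(h_0-h)\sqrt{4\pi s_0}\le\int_G|\nabla f|\le(s-s_0)^{1/2}\Big(\int_h^{h_0}X(k)\,dk\Big)^{1/2}.
$$

So $h_0-f^*(s)\le (s-s_0)(X(h_0)+o(1))/(4\pi s_0)$ as $s\downarrow s_0$. Integrating,

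$$
\psi(s,t_0)\ge M_i(s,t_0)\ge\psi(s_0,t_0)+h_0(s-s_0)-\frac{X(h_0)+o(1)}{8\pi s_0}(s-s_0)^2 .
$$

Hence $\psi_{ss}\ge-X(h_0)/(4\pi s_0)$. ∎

**Proposition 6.** *Let $N$ be the profile of Lemma 4 for a mass vector $\gamma$, possibly different from $\beta$. Let $0\le t_1<t_2\le T$ with $t_2<\infty$, and let $0<S\le\infty$. Suppose*

$$
M_i(S,t)\le N_i\Big(\frac S{t_2-t_1}\Big)\qquad\text{for all }i\text{ and all }t\in(t_1,t_2).
$$

*Then $M_i(s,t)\le N_i\big(s/(t-t_1)\big)$ for all $i$, all $0<s<S$ and all $t\in(t_1,t_2)$.*

*Proof.* The hypothesis persists when the time interval is shrunk, and $N$ is continuous. So we may assume that $0<t_1<t_2<T$ and that the hypothesis holds on $[t_1,t_2]$. On this interval all $\rho_i$ are bounded by some constant $m$. Fix $\nu>m\max_id_i\sum_ja_{ij}$ and $\varepsilon>0$, and put

$$
\psi_i(s,t)=N_i\Big(\frac s{t-t_1}\Big)+\varepsilon e^{\nu t}.
$$

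Consider the set of points $(s,t)$, with $s\in(0,S]$ finite and $t\in(t_1,t_2]$, at which $M_i\ge\psi_i$ for some $i$. Every such point satisfies three constraints:

* $s\ge\varepsilon/m$, because $M_i\le ms$;
* $s\le Z(t-t_1)$, where $Z$ is chosen so that $N_i(Z)>\gamma_i-\varepsilon$ for all $i$, because $M_i\le\gamma_i$ for $s\le S$;
* $s\ne S$, by hypothesis.

So the set is compact. Suppose it is nonempty, and take a point $(s_0,t_0)$ of it with $t_0$ minimal. Then $M_j\le\psi_j$ for all $j$ when $s\le S$ and $t_1<t\le t_0$. Moreover $M_i=\psi_i$ at $(s_0,t_0)$ for some $i$.

Since $M_i(s_0,t_0)\le\gamma_i$, the function $N_i$ is not the constant $\gamma_i$. Hence $N_i''<0$, and Lemma 5 gives

$$
\partial_t\psi_i\le d_i\Big(4\pi s_0\,\partial_s^2\psi_i+\partial_s\psi_i\sum_ja_{ij}\psi_j\Big)\qquad\text{at }(s_0,t_0).
$$

By (5), the terms without $\varepsilon$ cancel. What remains is

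$$
\nu\le d_i\,\partial_s\psi_i\sum_ja_{ij}\le m\,d_i\sum_ja_{ij},
$$

a contradiction. So the set is empty, and we let $\varepsilon\to0$. ∎

From now on $N$ and $Q$ denote the profile for $\beta$. Taking $\gamma=\beta$, $S=\infty$ and $t_1=0$, we obtain for every solution and every mass vector

$$
\int_E\rho_i^t\le N_i(|E|)\qquad(0<|E|<\infty,\ 0<t<T).
\tag{9}
$$

## 5. The virial deficit and blow-up

By (9),

$$
g_i(r,t):=Q_i(B_r)-\int_{B_r}\rho_i^t\ge0 .
$$

Define the deficit

$$
\mathcal E_L(t)=\sum_id_i^{-1}\int_0^L2r\,g_i(r,t)\,dr\ge0,\qquad 0<L\le\infty .
$$

**Proposition 7.** *(i) If $V_0<\infty$, then $\mathcal E_\infty(t)\le V_0/t+\Lambda_*/2\pi$ for $0<t<T$.*

*(ii) If $T=\infty$, then $\limsup_{t\to\infty}\mathcal E_L(t)\le\Lambda_*/2\pi$ for every finite $L$, with no moment assumption.*

*Proof.* Fix a smooth, radially nondecreasing function $\varphi\le|x|^2$ that equals $|x|^2$ on $B_1$ and is constant outside $B_2$. Put

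$$
\varphi_R=R^2\varphi(\cdot/R),\qquad V_R(t)=\sum_id_i^{-1}\int\varphi_R\,\rho_i(t).
$$

By the symmetry of $A$,

$$
V_R'=\sum_i\int\rho_i\Delta\varphi_R-\frac1{4\pi}\sum_{i,j}a_{ij}\iint\frac{(\nabla\varphi_R(x)-\nabla\varphi_R(y))\cdot(x-y)}{|x-y|^2}\,\rho_i(x)\rho_j(y)\,dx\,dy .
$$

Both $\Delta\varphi_R$ and the quotient are bounded uniformly in $R$. They equal $4$ and $2$, respectively, when $x,y\in B_R$. Moreover,

$$
\sum_i\int_{|x|>R}\rho_i\le CR^{-2}V_R .
\tag{10}
$$

Hence $V_R'\le\Lambda_I/2\pi+C_0R^{-2}V_R$, with $C_0$ independent of $R$. Integrating this inequality, whatever the sign of $\Lambda_I$,

$$
V_R(t)\le e^{C_0t/R^2}V_R(0)+\frac{\Lambda_I\,t}{2\pi}\int_0^1e^{C_0\sigma t/R^2}d\sigma .
\tag{11}
$$

Take $R=L\sqrt t$, so that $V_R(t)/t=\sum_id_i^{-1}\int\varphi_L\rho_i^t$. Since $\rho_i^t$ and $Q_i$ have the same mass,

$$
\int\varphi_L\rho_i^t-\int\varphi_L\,dQ_i=\int_0^\infty\varphi_L'(r)g_i(r,t)\,dr\ge\int_0^L2r\,g_i(r,t)\,dr .
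$$

Thus (11) gives

$$
\mathcal E_L(t)\le e^{C_0/L^2}\,\frac{V_{L\sqrt t}(0)}t+\omega(L),
\tag{12}
$$

where

$$
\omega(L)=\frac{\Lambda_I}{2\pi}\int_0^1e^{C_0\sigma/L^2}d\sigma-\sum_id_i^{-1}\int\varphi_L\,dQ_i .
$$

By (6), $\omega(L)\to\Lambda_*/2\pi$ as $L\to\infty$.

For (i), use $V_{L\sqrt t}(0)\le V_0$ in (12) and let $L\to\infty$.

For (ii), fix $L$. By dominated convergence,

$$
\frac{V_{L\sqrt t}(0)}t=L^2\sum_id_i^{-1}\int\varphi\Big(\frac x{L\sqrt t}\Big)\rho_i^0\,dx\to0\qquad(t\to\infty).
$$

Since $\mathcal E_L$ is nondecreasing in $L$, we get $\limsup_{t\to\infty}\mathcal E_L(t)\le\omega(L')$ for every $L'\ge L$. Let $L'\to\infty$. ∎

**Proof of Theorem 1: necessity and (2).** If $T=\infty$, then (ii) and $\mathcal E_L\ge0$ force $\Lambda_*\ge0$.

For $j\in J_*$ we have $g_j(r,t)=\int_{|y|>r}\rho_j^t$, and so

$$
\int_0^\infty2r\,g_j\,dr=t^{-1}\int|x|^2\rho_j(x,t)\,dx .
$$

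Thus (2) follows from (i). The bound on $T$ follows because the left side of (2) is nonnegative. ∎

## 6. Global existence

If $\beta$ is subcritical, (9) gives $\|\rho_i(t)\|_\infty\le Q_i(0)/t$, so $T=\infty$.

For the remaining case we show that no species can concentrate all of its mass in finite time. We use an $\varepsilon$-regularity lemma of a standard type, proved by the usual point-selection argument (compare [HY]). Write $\varrho=\sum_i\rho_i$.

**Lemma 8.** *There is $\varepsilon_0=\varepsilon_0(A,d,\beta)>0$ with the following property. If $[\tau-r^2,\tau]\subset(0,T)$ and $\int_{B(z,r)}\varrho(t)\le\varepsilon_0$ throughout this interval, then $\varrho(z,\tau)\le4/r^2$.*

*Proof.* Let $\mathcal C_\sigma=\overline{B(z,\sigma)}\times[\tau-\sigma^2,\tau]$. Choose $\sigma_0\in[0,r)$ maximizing $(r-\sigma)^2\max_{\mathcal C_\sigma}\varrho$. Let $H=\varrho(x_0,t_0)$ be the maximum of $\varrho$ on $\mathcal C_{\sigma_0}$, and put $\delta=(r-\sigma_0)/2$. Then

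$$
r^2\varrho(z,\tau)\le4\delta^2H,\qquad \varrho\le4H\ \text{ on }B(x_0,\delta)\times[t_0-\delta^2,t_0]\subset\mathcal C_{\sigma_0+\delta}.
$$

It suffices to rule out $\delta^2H>1$.

In that case, rescale parabolically about $(x_0,t_0)$ by the length $H^{-1/2}$. We get a solution with the same masses and with $\varrho(0,0)=1$. For $t\in[-1,0]$ it satisfies $\varrho\le4$ on $B_1$ and $\int_{B_1}\varrho\le\varepsilon_0$.

Splitting the convolution into $B_1$ and its complement gives $|\nabla U_i|\le C(A,\beta)$ on $B_{1/2}\times[-1,0]$. Apply to each $\rho_i$ the local $L^2$–$L^\infty$ estimate for linear divergence-form parabolic equations with bounded coefficients [Li, Chapter VI]. This yields

$$
1=\varrho(0,0)\le C\|\varrho\|_{L^2(B_{1/2}\times(-1,0))}\le2C\sqrt{\varepsilon_0},
$$

which is false for small $\varepsilon_0$. ∎

**Proof of Theorem 1: sufficiency.** Suppose that all $\Lambda_J\ge0$ and that $T<\infty$.

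By (10) and (11), $\int_{|x|>R}\varrho(t)\to0$ as $R\to\infty$, uniformly in $t<T$. Lemma 8 with $r=\sqrt T/2$ then shows that $\varrho\le16/T$ outside a fixed disc, for $t\in[T/2,T)$. Choose a unit disc $D=B(z,1)$ at distance greater than $1$ from that disc. The fields $\nabla U_i$ are bounded on $D\times[T/2,T)$.

Let $w=(1-|x-z|^2)_+$ and $\eta=w^3\in C^2$. Then $\Delta\eta=24w-36w^2$ and $|\nabla\eta|\le6w^2$. Therefore

$$
\Delta\eta+\nabla U_i\cdot\nabla\eta\ge24w-C_1w^2\ge-\frac{C_1^2}{96}\,\eta .
$$

It follows that $\frac d{dt}\int\eta\rho_i\ge-C\int\eta\rho_i$ on $[T/2,T)$. Since $\rho_i(T/2)>0$, there is $\delta>0$ such that $\int_D\rho_i(t)\ge2\delta$ for all $i$ and all $t\in[T/2,T)$.

A set of measure $S=\delta T/16$ captures at most $\delta$ of the mass in $D$. Hence

$$
M_i(S,t)\le\beta_i-\delta\qquad(T/2\le t<T).
$$

Choose $\theta\in(0,1)$ with $\theta\beta_i>\beta_i-\delta$ for all $i$. The vector $\theta\beta$ is subcritical, because for $J\ne\emptyset$

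$$
\Lambda_J(\theta\beta)=\theta^2\Lambda_J(\beta)+8\pi\theta(1-\theta)\sum_{i\in J}\beta_i>0 .
$$

Let $N^\theta$, $Q^\theta$ be its profile. Choose $t_1\in(T/2,T)$ so close to $T$ that $N_i^\theta(S/(T-t_1))\ge\beta_i-\delta$ for all $i$.

Proposition 6 gives $M_i(s,t)\le N_i^\theta(s/(t-t_1))$ for $s<S$ and $t_1<t<T$. Dividing by $s$ and letting $s\to0$,

$$
\|\rho_i(t)\|_\infty\le \frac{Q_i^\theta(0)}{t-t_1}.
$$

This stays bounded as $t\to T$, a contradiction. ∎

## 7. Proof of Theorem 2

Here $\Lambda_*=0$ and $T=\infty$. By Proposition 7(ii), $\mathcal E_L(t)\to0$ for each finite $L$. For $0<r'<r$ we have

$$
g_i(r',t)\ge g_i(r,t)-\big(N_i(\pi r^2)-N_i(\pi r'^2)\big).
$$

Since $N_i$ is continuous on $(0,\infty)$, it follows that

$$
g_i(r,t)\to0\quad\text{as }t\to\infty,\text{ for every }r>0 .
\tag{13}
$$

For $j\in J_*$, this says that $\rho_j^t\rightharpoonup\beta_j\delta_0$.

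Now let $i\in K$ and $f=\rho_i^t$. Applying (9) to $E=\{f>h\}$ gives

$$
\int(f-h)_+\le\sup_{s>0}\,(N_i(s)-hs)=\int(Q_i-h)_+\qquad(h>0).
\tag{14}
$$

Define

$$
e(h,t)=\int_{\{Q_i\le h\}}(f-h)_++\int_{\{Q_i>h\}}(h-f)_+=\int(f-h)_+-\int_{\{Q_i>h\}}(f-h).
$$

If $h\ge Q_i(0+)$, then $e(h,t)=0$ by (14). Otherwise $\{Q_i>h\}$ is a disc $B_{r(h)}$, and (14) gives

$$
e(h,t)\le\int_{B_{r(h)}}(Q_i-f)=g_i(r(h),t).
\tag{15}
$$

**Part (a).** By (13) and (15), $\int(h\mathbf 1_{\{Q_i>h\}}-\rho_i^t)_+\to0$ for each $h>0$. The same holds when $h\mathbf 1_{\{Q_i>h\}}$ is replaced by a maximum of finitely many such functions. These maxima approximate $Q_i$ in $L^1$, so $\int(Q_i-\rho_i^t)_+\to0$. Since the masses agree, $\|\rho_i^t-Q_i\|_1\to0$.

**Part (b).** For $1<p<\infty$, integrate (14) against $p(p-1)h^{p-2}dh$ to get the $L^p$ bound. The case $p=1$ is mass conservation, and $p=\infty$ follows from (9).

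For $a,b>0$,

$$
a\ln\frac ab-a+b=\int_0^\infty\big[(a-h)_+\mathbf 1_{b\le h}+(h-a)_+\mathbf 1_{b>h}\big]\frac{dh}h .
$$

Using this, then (15), and then the substitution $h=Q_i(r)$, we get

$$
\int\rho_i^t\ln\frac{\rho_i^t}{Q_i}=\int_0^\infty e(h,t)\frac{dh}h\le\int_0^\infty g_i(r,t)\,(-\partial_r\ln Q_i)\,dr .
$$

By (5) and the bound $N_j(z)\le Q_j(0)z$,

$$
-\partial_r\ln Q_i=\frac r2\Big(\frac1{d_i}+\sum_ja_{ij}\frac{N_j(\pi r^2)}{\pi r^2}\Big)\le\frac{C_\beta}4\cdot\frac{2r}{d_i}.
$$

So the sum of the relative entropies is at most $\frac14C_\beta\,\mathcal E_\infty(t)$. By Proposition 7(i), this is at most $C_\beta V_0/(4t)$. The first inequality in (3) is Pinsker's inequality. ∎

## 8. Proof of Theorem 3

Let $\rho$ solve (4), and put $U_i=\sum_ja_{ij}u_j$. The entropy assumption implies that each $u_j$ is bounded above. So $\rho_i$ has a Gaussian upper bound, and $\nabla U_i$ is bounded. By elliptic regularity, $\rho_i$ is smooth and positive, with rapidly decaying derivatives.

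### Part (a)

Take $d_i=1$. If $\rho$ solves (4) with all $v_i=0$, then $(1+2t)^{-1}\rho(x/\sqrt{1+2t})$ is a global solution of (1). Its rescalings converge in $L^1$ to $\frac12\rho(y/\sqrt2)$. Theorem 1 gives $\Lambda_*=0$. Theorem 2(a) then gives $J_*=\emptyset$ and $\rho(x)=2Q(\sqrt2x)$.

Conversely, let $\beta$ be subcritical, and let $U_i$ be the potentials generated by $Q$. By Newton's theorem, (5) says that $\nabla\ln Q_i=\nabla U_i-y/2$. So $2Q(\sqrt2x)$ solves (4).

### Part (b)

We use an infinitesimal, quantitative form of continuous Steiner symmetrization, in the spirit of [Br, CHVY]. Translate so that $\bar v=0$, and set

$$
m_i=\beta_i^{-1}\int x\rho_i,\qquad W=\sum_i\int|x|^2\rho_i,\qquad\Pi=\sum_i\beta_i\,v_i\cdot m_i .
$$

Multiply $\nabla\rho_i=\rho_i(\nabla U_i-x+v_i)$ by $x$, integrate, and sum over $i$. This gives $W=\Pi+\Lambda_I/4\pi$. Hence

$$
0<W\le\Pi .
\tag{16}
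$$

**Step 1: averaging over horizontal segments.** A superscript $(1)$ denotes the first coordinate. Let $(X_i,H_i)$ be uniformly distributed in $\{(x,h):0<h<\rho_i(x)\}$. Then $X_i$ has density $\rho_i/\beta_i$.

Let $\Gamma_i$ be the maximal open horizontal segment through $X_i$ on which $\rho_i>H_i$. Let $\xi_i$ be the first coordinate of its midpoint. Given $(H_i,\Gamma_i)$, the point $X_i$ is uniform on $\Gamma_i$. So $\mathbb E\xi_i=m_i^{(1)}$ and $\mathbb E\xi_i^2<\infty$.

The function $\rho_i$ takes the same value at both ends of $\Gamma_i$, so $\partial_1\ln\rho_i$ has mean zero on $\Gamma_i$. Therefore

$$
\mathbb E[\partial_1U_i(X_i)\mid H_i,\Gamma_i]=\xi_i-v_i^{(1)}.
$$

Multiplying by $\xi_i$ and taking expectations,

$$
-\mathbb E[\xi_i\,\partial_1U_i(X_i)]\le v_i^{(1)}m_i^{(1)} .
$$

Let primes denote independent copies, and let $k(x)=x^{(1)}/|x|^2$. Then

$$
\partial_1U_i(x)=-\frac1{2\pi}\sum_ja_{ij}\beta_j\,\mathbb E\,k(x-X_j').
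$$

Also $\mathbb E|k(x-X_j')|$ is bounded in $x$, so the expectations below converge absolutely. Multiply the last inequality by $\beta_i$ and sum. Since $A$ is symmetric and $k$ is odd,

$$
\frac1{4\pi}\sum_{i,j}a_{ij}\beta_i\beta_j\,\mathbb E\big[(\xi_i-\xi_j')\,k(X_i-X_j')\big]\le\sum_i\beta_iv_i^{(1)}m_i^{(1)} .
\tag{17}
$$

**Step 2: the attraction between two segments.** Condition on the two heights and the two segments. Then $X_i-X_j'=(\delta+Z,y)$, where $\delta=\xi_i-\xi_j'$ and $y$ are fixed, and $y\ne0$ almost surely.

The variable $Z$ is a sum of two independent centred uniform variables. Its density is even and nonincreasing on $(0,\infty)$. So its law is a mixture of uniform laws on intervals $[-\ell,\ell]$. For each $\ell>0$,

$$
\frac\delta{2\ell}\int_{-\ell}^{\ell}\frac{\delta+z}{(\delta+z)^2+y^2}\,dz=\frac\delta{2\ell}\operatorname{artanh}\frac{2\delta\ell}{\delta^2+\ell^2+y^2}\ge\frac{\delta^2}{\delta^2+\ell^2+y^2}.
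$$

Now regard $\delta$, $\ell$ and $y$ as random. We have $\mathbb E|X_i-X_j'|^2=\mathbb E(\delta^2+\ell^2/3+y^2)$. By Cauchy–Schwarz,

$$
\mathbb E\big[(\xi_i-\xi_j')\,k(X_i-X_j')\big]\ge\frac{(\mathbb E\delta)^2}{\mathbb E(\delta^2+\ell^2+y^2)}\ge\frac{(m_i^{(1)}-m_j^{(1)})^2}{3\,\mathbb E|X_i-X_j'|^2}.
\tag{18}
$$

**Step 3: conclusion.** For $i\ne j$, the triangle and Cauchy–Schwarz inequalities give

$$
\mathbb E|X_i-X_j'|^2\le(\beta_i^{-1}+\beta_j^{-1})W .
$$

Insert this and (18) in (17), and add the corresponding inequality for the second coordinate. Using (16),

$$
\sum_{i<j}\frac{a_{ij}\beta_i^2\beta_j^2}{\beta_i+\beta_j}\,|m_i-m_j|^2\le6\pi W\Pi\le6\pi\Pi^2 .
$$

Let $\bar m=\sum\beta_im_i/\sum\beta_i$. The left side is at least $\lambda\sum_i\beta_i|m_i-\bar m|^2$, and $\lambda>0$ because $A$ is irreducible.

Since $\sum_i\beta_iv_i=0$, we have $\Pi=\sum_i\beta_iv_i\cdot(m_i-\bar m)$. Hence

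$$
\Pi^2\le\sum_i\beta_i|v_i|^2\sum_i\beta_i|m_i-\bar m|^2\le\frac{6\pi}\lambda\,\Pi^2\sum_i\beta_i|v_i|^2 .
$$

Dividing by $\Pi^2>0$ proves the claim. For $n=2$ one has $\lambda=a_{12}\beta_1\beta_2$ and $\sum_i\beta_i|v_i-\bar v|^2=\frac{\beta_1\beta_2}{\beta_1+\beta_2}|v_1-v_2|^2$, which gives the stated form. ∎
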